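\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zeros of Dirichlet polynomials: a short proof]{A short proof of the Roy--Vatwani theorem\\ on zeros of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11M41; Secondary 11M26, 11N64.}
\keywords{Dirichlet polynomials, zero-free half plane, $k$-bounded functions}

\begin{abstract}
Roy and Vatwani extended to a class of multiplicative functions $f$ the theorems of Montgomery and of Montgomery and Vaughan on the rightmost zeros of $F_N(s)=\sum_{n\le N}f(n)n^{-s}$. We give a short, self-contained proof of their result. The zeros are obtained from the maximum principle and a choice of phases at the primes, without an asymptotic formula for any Dirichlet polynomial. We also show that the optimal constant for the partial sums of a Dedekind zeta function is $4/\pi-1$, whatever the degree of the field.
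\end{abstract}

\maketitle

\section{Introduction}

To a multiplicative function $f:\mathbb N\to\mathbb C$ we attach the Dirichlet series and the Dirichlet polynomials
\[
F(s)=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad F_N(s)=\sum_{n\le N}\frac{f(n)}{n^s}\qquad(s=\s+it).
\]
An Euler product may keep $F$ from vanishing in $\s>1$, but truncation destroys the product, and one can ask how far into this half plane the zeros of $F_N$ reach.

For $F=\zeta$ the question goes back to Tur\'an \cite{Turan}, who showed that the Riemann hypothesis would follow if the zeros of $\zeta_N$ never went much beyond the line $\s=1$. Montgomery \cite{Mont} found that they go too far for this: if $c<4/\pi-1$ and $N$ is large, then $\zeta_N$ has zeros with $\s>1+c\log\log N/\log N$. Montgomery and Vaughan \cite{MV} proved that there are no such zeros when $c=4/\pi-1$.

Roy and Vatwani \cite{RV1,RV2} carried both results over to the following classes. For $k>0$, let $\CC_k$ consist of the multiplicative functions $f$ for which
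\[
\log F(s)=\sum_{n=2}^\infty\frac{\Lambda_f(n)}{n^s\log n}\quad(\s>1),\qquad |\Lambda_f(n)|\le k\Lambda(n).
\]
For $m>0$, let $\CC_{k,m}$ consist of those $f\in\CC_k$ for which
\begin{equation}\label{pole}
F(s)=\frac{H(s)}{(s-1)^m},
\end{equation}
where $H$ is analytic and non-zero in a region
\begin{equation}\label{region}
\s>1-\frac{c_1}{(1+\log(|t|+2))^M},
\end{equation}
and for which, in the part of this region with $|t|\ge1$,
\begin{equation}\label{growth}
\frac{F'}{F}(s)\ll(\log(|t|+2))^B,\qquad \log F(s)\ll(\log\log(|t|+2))^C.
\end{equation}
Here $c_1,M,B,C$ are positive constants. We have spelled out two conventions that are implicit in \cite{RV2}. The function $H$ does not vanish, so that $m$ is the exact order of the singularity, and the bounds \eqref{growth} are imposed only away from that singularity. Since $|F(\s)|\le\zeta(\s)^k$, we have $m\le k$. The main theorem of \cite{RV2} reads as follows.

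\begin{theorem}[Roy and Vatwani]\label{main}
Let $f\in\CC_{k,m}$ and $0<c<\frac{4m}{\pi}-1$. For all sufficiently large $N$, the polynomial $F_N(s)$ has a zero with
\begin{equation}\label{zeros}
\s>1+c\,\frac{\log\log N}{\log N},
\end{equation}
and has no zero with
\begin{equation}\label{free}
\s\ge1+\Big(\frac{4k}{\pi}-1\Big)\frac{\log\log N}{\log N}.
\end{equation}
\end{theorem}

The only earlier proof known to us is that of \cite{RV2}, which quotes the second assertion from \cite{RV1} and obtains the first by Montgomery's method. There $f$ is twisted by a smoothed periodic function of $\log p$, and the twisted series is compared with an infinite product of powers of shifts of $F$. The twisted polynomial is then evaluated asymptotically by Hankel contours around a growing number of branch points, and a zero is located by Rouch\'e's theorem.

We replace all of this by two inequalities. If $F_N$ has no zero in a half plane, then the maximum principle shows that $F_N/F$ is bounded on a line slightly further to the right. On the other hand, a suitable twist makes $F_N/F$ large on that line. The constant $4/\pi$ appears as the mean value of $|e^{i\theta}-1|$. The only contour integral in the paper is the usual one in the proof of the prime number theorem.

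Several ingredients are borrowed. Passing to twists is Bohr's idea, and our phases at the small primes are modelled on Montgomery's \cite{Mont}. Taking a high root of a zero-free partial sum is the device behind the classical proof of Jentzsch's theorem \cite[\S7.8]{Titch}. Aligning the terms that contain a large prime is a familiar source of extremal multiplicative functions; see Granville, Harper and Soundararajan \cite[\S1.2]{GHS}. Dubon \cite{Dubon} has also used the large primes, in studying where most zeros of $F_N$ lie. So as not to depend on \cite{RV1}, we include a proof of the second assertion. It is a condensed form of the arguments of \cite{MV,RV1}, which rest on Hal\'asz's method \cite{Hal}, and we claim no new method there.

Two special cases show how sharp the theorem is.
\begin{enumerate}
\item \textbf{Powers of $\zeta$.} If $F=\zeta^k$ with $k>\pi/4$, then $m=k$, so the constant in \eqref{free} cannot be lowered.
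\item \textbf{Dedekind zeta functions.} If $K$ is a number field of degree $k$, then $\zeta_K$ has $m=1$. The theorem places the optimal constant between $4/\pi-1$ and $4k/\pi-1$, and its value was left open in \cite{RV2}. Remark \ref{dedekind} shows that it is $4/\pi-1$.
\end{enumerate}

Section \ref{lemmata} contains three lemmas, of which only the first two are needed to produce zeros. The two assertions of Theorem \ref{main} are proved in Section \ref{proof}.

\section{Lemmata}\label{lemmata}

Throughout, $N$ is large, $L=\log N$, and $p$ denotes a prime. If $f\in\CC_k$, then $\Lambda_f(p)=f(p)\log p$, and the series for $\log F$ gives, for $\s>1$,
\begin{equation}\label{trivial}
\sum_{n=1}^\infty\frac{|f(n)|}{n^\s}\le\zeta(\s)^k,\qquad |F(s)|\ge\zeta(\s)^{-k},\qquad \log F(s)=\sum_p\frac{f(p)}{p^s}+O_k(1).
\end{equation}
Note that $\zeta(\s)\le L$ when $\s\ge1+2/L$. By the classical zero-free region \cite[Theorems 6.6 and 6.7]{MVbook}, the constant function $1$ lies in $\CC_{1,1}$, and
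\begin{equation}\label{zeta}
1/\zeta(s)\ll\min\big(|s-1|,\ \log(|t|+2)\big)\qquad(1<\s\le2).
\end{equation}

A \emph{twist} of $f$ is a function $g(n)=f(n)a(n)$, where $a$ is completely multiplicative and $|a(n)|=1$. It lies in $\CC_k$, because $\Lambda_g=\Lambda_fa$. We write $G$ and $G_N$ for its Dirichlet series and polynomials. The first lemma turns the absence of zeros into an upper bound.

\begin{lemma}\label{root}
Let $f\in\CC_k$ and $\s_0\ge1+2/L$, and put $\s_1=\s_0+(\log\log L)/L$. If $F_N(s)\ne0$ for $\s>\s_0$, then $|G_N(\s_1)|\ll_k|G(\s_1)|$ for every twist $g$ of $f$.
\end{lemma}

\begin{proof}
Let $\ell=\log L$. In the half plane $\s>\s_0$, the function $Q=F_N/F$ is analytic and non-zero, and $|Q|\le L^{2k}$ by \eqref{trivial}. Also $Q(s)=1+O_{N,k}(N^{-\s})$ as $\s\to\infty$, uniformly in $t$. Take the branch of $Q^{1/\ell}$ that tends to $1$ as $\s\to\infty$. Then $|Q^{1/\ell}|\le e^{2k}$, and
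\[
\Phi(s)=N^{s-\s_0}\big(Q(s)^{1/\ell}-1\big)
\]
is analytic and bounded in the half plane, with $\limsup|\Phi|\le e^{2k}+1$ at every point of the line $\s=\s_0$. By the maximum principle for bounded functions in a half plane (Phragm\'en--Lindel\"of), $|\Phi|\le e^{2k}+1$ throughout. As $N^{\s_1-\s_0}=\ell$, we get
\[
|Q(\s_1+it)|\le\Big(1+\frac{e^{2k}+1}{\ell}\Big)^{\ell}\le\exp(e^{2k}+1)\qquad(t\in\mathbb R).
\]
The numbers $\log p$ are linearly independent over $\mathbb Q$, so Kronecker's theorem provides real $t_j$ with $p^{-it_j}\to a(p)$ for every $p$. By absolute convergence, $Q(\s_1+it_j)\to G_N(\s_1)/G(\s_1)$.
\end{proof}

The second lemma is the prime number theorem for $f$, in the form in which we use it.

\begin{lemma}\label{pnt}
Fix $f\in\CC_{k,m}$, $A>0$ and $0<\e<1$. Let $S(u)=\sum_{n\le e^u}b_n$. For large $U$ we have, uniformly in the complex numbers $b_n$,
\[
\sum_{\e U<\log d\le U}\frac{\Lambda_f(d)}{d}\,|S(U-\log d)|
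=m\int_0^{(1-\e)U}|S(u)|\,du+O\Big(U^{-A}\sum_{n\le e^U}|b_n|\Big).
\]
The same holds with $d$ restricted to primes.
\end{lemma}

\begin{proof}
Let $x$ be large, $\theta=1+1/\log x$ and $T=(\log x)^{A+3}$. Since $|\Lambda_f|\le k\Lambda$, the truncated Perron formula \cite[Corollary 5.3]{MVbook} gives
\[
\sum_{d\le x}\Lambda_f(d)=\frac1{2\pi i}\int_{\theta-iT}^{\theta+iT}\Big(\frac{m}{s-1}-\frac{H'}{H}(s)\Big)\frac{x^s}{s}\,ds+O\Big(\frac{x(\log x)^2}{T}\Big).
\]
Move the segment to $\s=1-(\log x)^{-1/2}$, which keeps it inside \eqref{region}. The residue at $s=1$ is $mx$, and by \eqref{growth} the three new sides contribute $\ll x(\log T)^B/T+xe^{-\sqrt{\log x}}\log x$. The sum is therefore $mx+O(x(\log x)^{-A-1})$, and partial summation gives
\begin{equation}\label{mertens}
\sum_{\e U<\log d\le v}\frac{\Lambda_f(d)}{d}=m(v-\e U)+O(U^{-A})\qquad(\e U\le v\le U).
\end{equation}
Higher prime powers contribute $O(e^{-\e U/3})$ here, so they may be omitted.

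By the triangle inequality, $|S(u)|=\sum_{n\le e^u}b_n^*$ with $|b_n^*|\le|b_n|$. To finish, take $v=U-\log n$ in \eqref{mertens}, multiply by $b_n^*$, and sum over $n\le e^{(1-\e)U}$.
\end{proof}

The last lemma compares values of $F$. It is needed only for the zero-free half plane.

\begin{lemma}\label{compare}
Let $f\in\CC_k$, where $\kappa:=4k/\pi>1$, and put $\rho(t)=\min(|t|,|t|^{1/4})$. For $0<\alpha\le\beta\le1$ and real $t$,
\[
\text{\rm(i)}\quad\Big|\frac{F(1+\alpha+it)}{F(1+\beta+it)}\Big|^{\pm1}\ll_k\Big(\frac\beta\alpha\Big)^k,
\qquad\qquad
\text{\rm(ii)}\quad\Big|\frac{F(1+\beta+it)}{F(1+\beta)}\Big|\ll_k1+\beta^{-\kappa}\rho(t).
\]
\end{lemma}

\begin{proof}
Both parts start from
\[
|\log F(s)-\log F(s')|\le k\sum_{n=2}^\infty\frac{\Lambda(n)}{\log n}\,|n^{-s}-n^{-s'}|.
\]
In (i) the right side equals $k\log(\zeta(1+\alpha)/\zeta(1+\beta))=k\log(\beta/\alpha)+O_k(1)$. In (ii) we insert the Fourier series
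\[
|e^{i\theta}-1|=\frac4\pi\sum_{j=1}^\infty\gamma_j(1-\cos j\theta),\qquad \gamma_j=\frac{2}{4j^2-1},\qquad\sum_{j=1}^\infty\gamma_j=1,
\]
and the right side becomes $\kappa\sum_j\gamma_j\log|\zeta(1+\beta)/\zeta(1+\beta+ijt)|$. By \eqref{zeta} we have $1/\zeta(1+\beta+iy)\ll_k\beta+\rho(y)^{1/\kappa}$, so the $j$th quotient is $\ll_kj(1+\rho(t)^{1/\kappa}/\beta)$. Since $\sum_j\gamma_j\log j$ converges, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Existence of zeros}
Here implied constants may depend on $f$, $k$ and $c$. Suppose that $N$ is large and that $F_N$ has no zero in the half plane \eqref{zeros}. Put
\[
\s_1=1+\frac{c\log L+\log\log L}{L},\qquad \eta=\frac{(4k+4)\log L}{L}.
\]
By Lemma \ref{root}, $G_N(\s_1)/G(\s_1)\ll1$ for every twist $g=fa$. We construct a twist for which this fails.

We have $\int_0^1|p^{-i\tau}-1|\,d\tau=4/\pi+O(1/\log p)$, and $\sum_p1/(p\log p)$ converges. Hence some $\tau\in[0,1]$ satisfies
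\begin{equation}\label{tau}
\sum_p\frac{|f(p)|\,|p^{-i\tau}-1|}{p^{\s_1+\eta}}
\ge\frac4\pi\sum_p\frac{|f(p)|}{p^{\s_1+\eta}}-O(1)
\ge\frac{4m}{\pi}\log\frac{L}{\log L}-O(1),
\end{equation}
where the last step uses \eqref{trivial} and \eqref{pole} at $s=\s_1+\eta$. Set $w=\eta+i\tau$, so that $|w|\le2$.

\smallskip
\emph{The small primes.} For $p\le\sqrt N$, choose $a(p)$ so that
\[
g(p)(p^{-w}-1)=|f(p)|\,|p^{-w}-1|\ge|f(p)|\,p^{-\eta}|p^{-i\tau}-1|.
\]
The inequality holds because $|rz-1|^2=(1-r)^2+r|z-1|^2\ge r^2|z-1|^2$ for $|z|=1$ and $0\le r\le1$. Also $\sum_{p>\sqrt N}p^{-\s_1}\le(2/L)\sum_pp^{-\s_1}\log p\ll1$. So, however the remaining $a(p)$ are chosen, \eqref{trivial} and \eqref{tau} give
\begin{equation}\label{small}
\Big|\frac{G(\s_1+w)}{G(\s_1)}\Big|\gg\exp\Big(\operatorname{Re}\sum_p\frac{g(p)(p^{-w}-1)}{p^{\s_1}}\Big)\gg\Big(\frac{L}{\log L}\Big)^{4m/\pi}.
\end{equation}

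\smallskip
\emph{The large primes.} Let $S(u)=\sum_{n\le e^u}g(n)n^{-\s_1}$. An integer $n\le N$ has at most one prime factor above $\sqrt N$, counted with multiplicity, so
\[
G_N(\s_1)=Z+\sum_{\sqrt N<p\le N}\frac{a(p)f(p)}{p^{\s_1}}\,S(L-\log p),
\]
where $Z$ is the contribution of the integers with no such factor. Both $Z$ and the values $S(L-\log p)$ are already determined by the small primes. Choose $a(p)$ for $\sqrt N<p\le N$ so that all the non-zero terms on the right, including $Z$, have the same argument, and let $a(p)=1$ for $p>N$. Lemma \ref{pnt}, with $\e=1/2$ and $A=2k+1$, then gives
\begin{equation}\label{large}
\begin{split}
|G_N(\s_1)|&\ge\frac{N^{1-\s_1}}{L}\sum_{\sqrt N<p\le N}\frac{|\Lambda_f(p)|}{p}\,|S(L-\log p)|\\
&\ge\frac{N^{1-\s_1}}{L}\Big(m\int_0^{L/2}|S(u)|\,du-O(L^{-k-1})\Big).
\end{split}
\end{equation}

\smallskip
\emph{Comparison.} Since $|S(u)|\le L^k$ and $\int_{L/2}^\infty e^{-\eta u}\,du\le L^{-2k-1}$, we have
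\begin{equation}\label{laplace}
|G(\s_1+w)|=\Big|w\int_0^\infty S(u)e^{-wu}\,du\Big|\le2\int_0^{L/2}|S(u)|\,du+2L^{-k-1}.
\end{equation}
The left side is at least $L^{-k}$ by \eqref{trivial}, so the error terms in \eqref{large} and \eqref{laplace} are negligible. Combining these two inequalities with \eqref{small} and $N^{1-\s_1}=L^{-c}/\log L$, we obtain
\[
\Big|\frac{G_N(\s_1)}{G(\s_1)}\Big|\gg\frac{N^{1-\s_1}}{L}\,\Big|\frac{G(\s_1+w)}{G(\s_1)}\Big|\gg\frac{L^{4m/\pi-1-c}}{(\log L)^{4m/\pi+1}}.
\]
As $c<4m/\pi-1$, this contradicts Lemma \ref{root} for all large $N$. The first assertion is proved.

\subsection{The zero-free half plane}\label{upper}
The hypotheses imply $k\ge m>\pi/4$, so $\kappa=4k/\pi$ exceeds both $1$ and $k$. From now on $f$ is any member of $\CC_k$, and implied constants depend only on $k$. We show that $F_N(s)/F(s)\to1$ uniformly in \eqref{free}. This is clear from \eqref{trivial} when $\s\ge2$. Replacing $f(n)$ by $f(n)n^{-it}$, we may therefore assume that $s=1+\delta$, where $(\kappa-1)(\log L)/L\le\delta\le1$.

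Put $P=|F(1+\delta)|$, and now let $S(u)=\sum_{n\le e^u}f(n)/n$. We shall prove the following estimate, which goes back to \cite{MV,RV1}:
\begin{equation}\label{halasz}
S(U)\ll P\,(\delta U)^k\Big(1+\frac{\delta^{-\kappa}}{U}\Big)\qquad(U\ge1/\delta).
\end{equation}
This will suffice. Indeed, with $\lambda=\delta L\ge(\kappa-1)\log L$, it gives
\[
F(1+\delta)-F_N(1+\delta)=\delta\int_L^\infty\big(S(u)-S(L)\big)e^{-\delta u}\,du
\ll P\big(\lambda^ke^{-\lambda}+\lambda^{k-\kappa}L^{\kappa-1}e^{-\lambda}\big),
\]
which is $o(P)$ because $\lambda\to\infty$, $k<\kappa$ and $L^{\kappa-1}e^{-\lambda}\le1$. We prove \eqref{halasz} first on average and then pointwise.

\smallskip
\emph{The bound on average.} For $w=\alpha+it$ with $0<\alpha\le1$, let
\[
W(w)=\frac{F(1+w)}{w}=\int_0^\infty S(u)e^{-wu}\,du.
\]
Apply Lemma \ref{compare} along the path $1+w$, $1+\beta+it$, $1+\beta$, $1+\delta$, where $\beta=\max(\alpha,\delta)$. Since $1/|w|\ll\alpha^{-1}(1+|t|)^{-1}$ and $\rho(t)/|w|\ll(1+|t|)^{-3/4}$, we find that
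\[
W(w)\ll\frac{P\,R(\alpha)}{(1+|t|)^{3/4}},\qquad
R(\alpha)=\begin{cases}(\delta/\alpha)^k(\alpha^{-1}+\delta^{-\kappa})&\text{if }\alpha\le\delta,\\[2pt]
(\delta/\alpha)^{\kappa-k}\,\delta^{-\kappa}&\text{if }\alpha>\delta.\end{cases}
\]
For every real $T$, Plancherel's theorem and Chebyshev's bound $\sum_{n\le x}\Lambda(n)\ll x$ give
\[
\int_{-\infty}^\infty\Big|\frac{F'}{F}(1+w+iT)\Big|^2\frac{dt}{|1+w|^2}
=2\pi\int_0^\infty\Big|\sum_{n\le e^u}\Lambda_f(n)n^{-iT}\Big|^2e^{-2(1+\alpha)u}\,du\ll\frac1\alpha.
\]
As $(W'/W)(w)=(F'/F)(1+w)-1/w$, it follows that $\int_T^{T+1}|(W'/W)(w)|^2\,dt\ll1/\alpha$. Multiply this by the square of our bound for $W$ and sum over $T\in\mathbb Z$. By Plancherel's theorem again,
\[
2\pi\int_0^\infty u^2|S(u)|^2e^{-2\alpha u}\,du=\int_{-\infty}^\infty|W'(w)|^2\,dt\ll\frac{P^2R(\alpha)^2}{\alpha}.
\]
The Cauchy--Schwarz inequality now yields $\int_{1/(2\alpha)}^{1/\alpha}|S(u)|\,du\ll PR(\alpha)$. We sum this over $\alpha=2^j/U\le1$ with $j\ge0$; the intervals cover $[1,U]$. The terms decrease geometrically in each of the two ranges of $\alpha$, and $R(1/U)\ge\delta^{-\kappa}$. Moreover $P\gg\delta^k$ by Lemma \ref{compare}(i) with $\beta=1$, so $PR(1/U)\gg1$. Hence
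\begin{equation}\label{average}
1+\int_0^U|S(u)|\,du\ll PR(1/U)=P\,(\delta U)^k(U+\delta^{-\kappa}).
\end{equation}

\smallskip
\emph{The pointwise bound.} The identity $f(n)\log n=\sum_{d\mid n}\Lambda_f(d)f(n/d)$ gives
\[
uS(u)=\int_0^uS(v)\,dv+\sum_{d\le e^u}\frac{\Lambda_f(d)}{d}\,S(u-\log d).
\]
Let $Y=\sup_{0\le u\le U}u|S(u)|$ and $\e=1/(8k)$. Suppose that $u\le U$ is large in terms of $k$. By Mertens' estimate, the terms with $\log d\le\e u$ contribute at most $k(\e u+O(1))\cdot2Y/u\le Y/2$. To the other terms we apply $|\Lambda_f|\le k\Lambda$ and Lemma \ref{pnt} for the constant function $1$. As $\sum_{n\le e^u}|f(n)|/n\ll u^k$, they contribute at most $k\int_0^u|S(v)|\,dv+O(1)$. For bounded $u$ we simply have $uS(u)\ll1$. Therefore
\[
Y\le\frac Y2+(k+1)\int_0^U|S(v)|\,dv+O(1).
\]
Since $U|S(U)|\le Y$, this and \eqref{average} give \eqref{halasz}, and Theorem \ref{main} is proved. \qed

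\begin{remark}\label{dedekind}
Let $K$ be a number field of degree $k$, and write $-\zeta_K'(s)/\zeta_K(s)=\sum_n\Lambda_K(n)n^{-s}$, so that $0\le\Lambda_K\le k\Lambda$. Every twist $f$ of the coefficients of $\zeta_K$ satisfies $|\Lambda_f|=\Lambda_K$. The function $\zeta_K$ has a simple pole at $s=1$, and by Landau \cite{Landau} it satisfies \eqref{zeta} with the logarithm raised to a fixed power. We may therefore use $\Lambda_K$ and $\zeta_K$ in place of $k\Lambda$ and $\zeta^k$ in the proof of Lemma \ref{compare}. The lemma then holds with the exponents $1$ and $4/\pi$ in place of $k$ and $\kappa$, and with constants depending on $K$. The exponents in \eqref{halasz} come only from that lemma; the other uses of $k$ in Section \ref{upper} affect only constants. Hence, for large $N$, the $N$th partial sum of $\zeta_K$ has no zero with
\[
\s\ge1+\Big(\frac4\pi-1\Big)\frac{\log\log N}{\log N}.
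\]
By Theorem \ref{main} with $m=1$, no smaller constant will do.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Dubon} E. Dubon, \emph{Zero-density concentration for Dirichlet polynomials}, preprint (2026), arXiv:2609.17875.

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

\bibitem{Hal} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{Landau} E. Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.

\bibitem{Mont} H. L. Montgomery, \emph{Zeros of approximations to the zeta function}, in: Studies in Pure Mathematics (to the Memory of Paul Tur\'an), Birkh\"auser, Basel, 1983, 497--506.

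\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Mean values of multiplicative functions}, Period. Math. Hungar. \textbf{43} (2001), 199--214.

\bibitem{MVbook} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{RV1} A. Roy and A. Vatwani, \emph{Zeros of partial sums of $L$-functions}, Adv. Math. \textbf{346} (2019), 467--509.

\bibitem{RV2} A. Roy and A. Vatwani, \emph{Zeros of Dirichlet polynomials}, Trans. Amer. Math. Soc. \textbf{374} (2021), 643--661; arXiv:1912.03711.

\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Turan} P. Tur\'an, \emph{On some approximative Dirichlet-polynomials in the theory of the zeta-function of Riemann}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{24} (1948), no.~17.

\end{thebibliography}

\end{document}
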